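\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cW}{\mathcal W}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Simplices at the exponent $d/2$]{A Mattila--Sj\"olin theorem for simplices at the exponent $d/2$, up to logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\ge C_0k^4$ and let $E\subset\R^d$ be compact with Hausdorff dimension greater than $d/2$. We prove that, for every small $\delta$, the set of congruence classes of $k$-simplices with vertices in $E$ is $\delta$-dense in a ball of radius $(\log 1/\delta)^{-O(1)}$. The exponent $d/2$ is sharp. A radius independent of $\delta$ would mean nonempty interior. We obtain this stronger conclusion under an alignment hypothesis, which holds for instance for products of subsets of $\R$ of dimension greater than $1/2$. In contrast, for $k=d\ge4$ the threshold for nonempty interior is strictly larger than the threshold for positive measure.
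\end{abstract}

\maketitle

\section{Introduction}

Falconer \cite{Fal} conjectured that a compact set $E\subset\R^d$ with $\dim_H(E)>d/2$ determines a set of distances of positive Lebesgue measure. A proof has recently been given in a preprint of OpenAI \cite{OAI}; see also \cite{BIY,ILLLR}. The same question can be asked about the set of congruence classes of $k$-simplices,
\[
\Delta_k(E)=\{(|x_i-x_j|)_{0\le i<j\le k}:x_0,\dots,x_k\in E\}\subset\R^q,\qquad q=\tbinom{k+1}{2}.
\]
This set has positive measure if $\dim_H(E)>\frac{dk+1}{k+1}$, by Greenleaf, Iosevich, Liu and Palsson \cite{GILP}, or if $\dim_H(E)>\frac{d+k}2$, by Iosevich, Pham, Pham and Shen \cite{IPPS}. For later refinements see \cite{PSX} and its references.

Less is known about interior points. Mattila and Sj\"olin \cite{MS} showed that $\Delta_1(E)$ contains an interval if $\dim_H(E)>\frac{d+1}2$, and the recent account in \cite{BFOPR} records no improvement for general sets. Palsson and Romero Acosta \cite{PR1} proved that $\Delta_2(E)$ has nonempty interior if $d\ge4$ and $\dim_H(E)>\frac23d+1$; a second proof is in \cite{GIT}. In \cite{PR2} they treated $k$-simplices, with the threshold $d-\frac1{k-1}$ for large $d$. Both papers ask whether the true thresholds for nonempty interior and for positive measure coincide.

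Write $A^{(r)}=A+[-r,r]^m$ for $A\subset\R^m$. By compactness, $\Delta_k(E)$ has nonempty interior exactly when $\Delta_k(E)^{(\delta)}$ contains a ball of radius independent of $\delta$. Our main result says that in high dimensions this holds, up to a logarithm, as soon as $\dim_H(E)>d/2$. By Frostman's lemma and scaling, such a set may be assumed to lie in the unit ball and to carry a probability measure $\mu$ with
\begin{equation}\label{frost}
\mu(B(x,r))\le c_\mu r^s\quad\text{for all }x,r,\qquad\text{where } s>d/2 .
\end{equation}

\begin{thm}\label{main}
There is an absolute constant $C_0$ with the following property. Let $k\ge1$ and $d\ge C_0k^4$, and let $E\subset\R^d$ be compact with $\dim_H(E)>d/2$. Then there are $C_1,\delta_0>0$ such that, for every $\delta<\delta_0$, the set $\Delta_k(E)^{(\delta)}$ contains a ball of radius $(\log 1/\delta)^{-C_1}$. With the normalization \eqref{frost}, $C_1$ and $\delta_0$ depend only on $d,k,s,c_\mu$.
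\end{thm}

In particular $|\Delta_k(E)^{(\delta)}|\ge(\log1/\delta)^{-O(1)}$, so Falconer's problem for simplices is also settled up to a logarithm in these dimensions.

The logarithm has a single source. If $x$ lies in a subspace $V$ and $y$ in $V^\perp$, as in the classical example of Lenz, then $|x-y|^2=|x|^2+|y|^2$, and our method does not handle such pairs. To exclude them we need a notion of tangent space. For a random vector $X$ with finite second moment and an independent standard Gaussian $Z$, define the \emph{profile}
\[
M_X(i)=\E\,\Cov(Z\mid X+e^{-i}Z),\qquad i\in\R .
\]
This is a matrix between $0$ and $I$. If $X$ is spread evenly over a subspace at the scale $e^{-i}$, then $M_X(i)$ is close to the projection onto that subspace.

Fix a small absolute constant $\ve_0$ and put $\cW=\{(1+\ve_0/10)^m:m\ge0\}$. A \emph{$w$-structure} is a set $F=F_0^{(e^{-w})}$, with $F_0\subset\R^d$ compact and nonempty, such that
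\[
|F+F|\le e^{-dw/2+\ve_0dw}.
\]
Its \emph{type} is $\frac1w\int_0^wM_X$, where $X$ is uniform on $F$. It is \emph{heavy} if $\mu(F)\ge e^{-\ve_0dw}$. We call $\mu$ \emph{aligned at $w$} if the types of any two heavy $w$-structures differ by at most $d/10$ in trace norm. This holds trivially if there is no heavy $w$-structure.

\begin{thm}\label{aligned}
Let $d\ge C_0k^4$ and let $\mu$ be a probability measure on $E\subset B(0,1)$ that satisfies \eqref{frost} and is aligned at all large $w\in\cW$. Then the law of $(|x_i-x_j|^2)_{i<j}$ under $\mu^{k+1}$ has a H\"older continuous density. In particular $\Delta_k(E)$ has nonempty interior.
\end{thm}

The exponent $d/2$ cannot be lowered. For $s<d/2$, Falconer's lattice set of dimension $s$ has its squared distances within $O(m^{-d/s})$ of $m^{-2}\mathbb Z$ for infinitely many $m$. Some restriction on $k$ is also needed, as the next example shows.

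\begin{prop}\label{lower}
For $1\le k\le d$ there is a compact set $E\subset\R^d$ of dimension $k-\frac12$ such that $\Delta_k(E)$ has empty interior.
\end{prop}

For $k=d\ge4$ we have $k-\frac12>\frac{dk+1}{k+1}$, so in this case the two thresholds are different. We next record two consequences of the theorems in which no logarithm appears. For earlier work on distance sets of products see \cite{KPS}.

\begin{cor}\label{prod}
Let $d\ge C_0k^4$ and let $A_1,\dots,A_d\subset\R$ be compact sets, each of dimension greater than $1/2$. Then $\Delta_k(A_1\times\dots\times A_d)$ has nonempty interior.
\end{cor}

\begin{cor}\label{finite}
Let $d\ge C_0k^4$ and $0<\ve\le1$. There is $c>0$ such that the following holds for large $R$. If $P\subset B(0,R)\subset\R^d$ is $1$-separated and $\#P\ge R^{d/2+\ve}$, then $\Delta_k(P)$ is $R^{-c}$-dense in a ball of radius $R^c$.
\end{cor}

Lattice examples show that the exponents $1/2$ and $d/2$ here are sharp as well.

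\subsection{Contributions of this work:}
The results cited above give dense balls in $\Delta_k(E)$ only beyond $\frac{d+1}2$ for distances and $\frac23d+1$ for triangles. Theorem \ref{main} reaches the optimal exponent for all $k$, and does not use \cite{OAI}. It falls short of the full problem in two ways: we do not prove nonempty interior for every set of dimension greater than $d/2$, and $C_0$ is large.

The main new tool is Lemma \ref{key}. It says that two aligned $K$-approximate groups of half dimension can be Fourier dual to each other on a set of frequencies of measure at most $K^{C/d}$. This is a sum-product statement in the spirit of Bourgain \cite{Bou}, with a gain proportional to $d$. It rests on Lemma \ref{profile}(iv), a dimension-free relative of Hochman's inverse theorem \cite{Hoc}. Its proof compares sums with fibres, an idea taken from \cite{GGMT}. We also use Stam's uncertainty inequality \cite{Sta}, the double large sieve \cite{BI}, standard additive combinatorics \cite{TV}, and a change of origin familiar from the theory of Schnirelmann density.

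\subsection{Overview of result:}
The proof has three steps.
\begin{itemize}
\item \textbf{Step 1:} We pass to a subset of $E$ that is aligned at all scales down to a power of $\delta$. Only this step costs a logarithm.
\item \textbf{Step 2:} We split each frequency piece of the distance kernel into parts of size $N$ and operator norm $N^{-q}$. For this we lift $E$ to a cone in $\R^{d+2}$ by $x\mapsto\alpha(x)(1,x,|x|^2)$ and improve the weight $\alpha$ repeatedly. Each improvement replaces the number of relevant frequencies by its square root.
\item \textbf{Step 3:} We multiply these decompositions over the edges of the simplex.
\end{itemize}

\subsection{Notation:}
We write $e(u)=e^{2\pi iu}$, $\cN_\rho(A)$ for the $\rho$-covering number, and $\|M\|_1$ for the trace norm of a matrix. The letter $C$ always denotes an \emph{absolute} constant. The constants in $\lesssim$, $\sim$ and $O(\cdot)$, and the small constants $c$, may depend on $d,k,s,c_\mu$, on fixed cutoff functions, and on the number $w_*$ below.

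\section{Proof of Theorems \ref{main} and \ref{aligned}}

Steps 1 and 2 are the following statements, proved in Sections 7 and 3.

\begin{lem}\label{colour}
Let $\mu$ be a probability measure satisfying \eqref{frost}. There is $w_*=w_*(d,c_\mu)$ such that, for every $L\ge2$, there is a Borel set $E'$ with $\mu(E')\ge L^{-O(1)}$ for which $\mu|_{E'}$ is aligned at all $w\in\cW\cap[w_*,L]$.
\end{lem}

\begin{prop}\label{decomp}
Let $d\ge C_0k^4$ and $\lambda\ge1$. Let $\mu$ be a measure on $B(0,1)$ of mass at most $1$ that satisfies \eqref{frost} and is aligned at all $w\in\cW\cap[w_*,2\log\lambda]$. Let $\chi$ be smooth and supported in $\{\frac12\le|\xi|\le2\}$, and let $|t|\le5$. Then
\[
\mathcal K_{\lambda,t}(x,y)=\int\chi(\xi/\lambda)\,e\big(\xi(|x-y|^2-t)\big)\,d\xi
\]
is a sum of $O(1)$ kernels $\mathcal K$, each of which satisfies, for some $N\ge\lambda^c$,
\begin{equation}\label{adm}
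\sup|\mathcal K|\lesssim N,\qquad \|\mathcal K\|_{L^2(\mu)\to L^2(\mu)}\lesssim N^{-q}.
\end{equation}
\end{prop}

We turn to Step 3. Let $\varphi$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and put $\chi(\xi)=\varphi(\xi)-\varphi(2\xi)$. Let $\nu$ be the image of $\mu^{k+1}$ under the squared distances; it is supported in $[0,4]^q$. For dyadic $\Lambda$ put
\[
\nu_\Lambda(t)=\int\prod_{i<j}\Lambda\widehat\varphi\big(\Lambda(|x_i-x_j|^2-t_{ij})\big)\,d\mu^{k+1}
=\sum_{(\lambda_{ij})}\int\prod_{i<j}\mathcal K_{\lambda_{ij},t_{ij}}(x_i,x_j)\,d\mu^{k+1}.
\]
Here each $\lambda_{ij}$ runs over $1,2,4,\dots,\Lambda$. When $\lambda_{ij}=1$ we use $\varphi$ in place of $\chi$, and \eqref{adm} holds with $N=1$.

Suppose that $\mu$ is aligned on $\cW\cap[w_*,2\log\Lambda]$, and let $t\in[-5,5]^q$. Consider a term with $\max\lambda_{ij}=\lambda$, and expand every factor by Proposition \ref{decomp}. In each resulting product choose the edge $ij$ with the largest $N$, so that $N\ge\lambda^c$, and freeze the other vertices. The remaining factors form a function of $x_i$ times a function of $x_j$, of size $O(N^{q-1})$. Hence the term is $O(\lambda^{-c})$. Replacing $\chi(\xi)$ by $\xi\chi(\xi)$ shows that its gradient in $t$ is $O(\lambda^{1-c})$. There are $O(\log^q(2\lambda))$ such terms, so
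\begin{equation}\label{holder}
\|\nu_\Lambda\|_{C^{c/2}([-5,5]^q)}\lesssim1 .
\end{equation}
Since $\nu_\Lambda\to\nu$ weakly, Theorem \ref{aligned} follows.

For Theorem \ref{main} take $\Lambda\sim\delta^{-4}$, and replace $\mu$ by $\mu|_{E'}$, where $E'$ is given by Lemma \ref{colour} with $L=2\log\Lambda$. Then $\nu$ has mass $m\ge(\log1/\delta)^{-O(1)}$, and $\nu_\Lambda$ has integral at least $m/2$ over $[-\frac12,\frac92]^q$. By \eqref{holder}, $\nu_\Lambda\gtrsim m$ on a ball of radius $\gtrsim m^{2/c}$. Outside $(\supp\nu)^{(\delta^2)}$ we have $|\nu_\Lambda|\lesssim\delta$, since $\widehat\varphi$ decays rapidly. So for small $\delta$ the ball lies in $(\supp\nu)^{(\delta^2)}$, and the concentric ball of half the radius lies in $(0,5]^q$. Taking square roots of the coordinates finishes the proof. \qed

\section{Proof of Proposition \ref{decomp}}

We may assume that $\lambda$ is large. In Sections 3--5 we write
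\[
n=d+2,\qquad \delta=1/\lambda,\qquad s=d/2+a .
\]

\subsection{Lifts:}
Let $J_t$ be the symmetric invertible matrix on $\R^n=\R\times\R^d\times\R$ given by
\[
(u_0,u,u_1)\cdot J_t(v_0,v,v_1)=u_1v_0+u_0v_1-2u\cdot v-tu_0v_0 .
\]
Given a Borel set $E'\subset B(0,1)$ and a Borel function $\alpha\sim1$ on $E'$, put $\Gamma(x)=\alpha(x)(1,x,|x|^2)$. Then
\[
\Gamma(x)\cdot J_t\Gamma(y)=\alpha(x)\alpha(y)(|x-y|^2-t),\qquad \Gamma(x)\cdot J_0\Gamma(x)=0 .
\]
For $P\subset E'$ let $\mu_P$ be the image of $\mu|_P$ under $\Gamma$, and let
\[
\cE_\rho(P)=\mu_P^4\{|U_1+U_2-U_3-U_4|\le\rho\}\sim\rho^n\int_{|\zeta|\le1/\rho}|\widehat{\mu_P}|^4 .
\]
By the second expression, a disjoint union of $m$ sets has energy at most $O(m^4)$ times the largest of their energies.

An \emph{$N$-lift} is a triple $(E',\alpha,T)$, where $T\subset\{r\in\R:|r|\sim\lambda\}$, such that
\[
|T|\le N,\qquad \cE_\rho(E')\le N\rho^{s+1}\quad(\delta\le\rho\le1).
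\]
Note that then $\lambda^{n/2}\cE_\delta(E')\le N\lambda^{-a}$. The triple $(B(0,1),1,\supp\chi(\cdot/\lambda))$ is a $\lambda^2$-lift, because $\cE_\rho\lesssim\rho^s$.

For $P,P'\subset E'$ let $b_t(r;P,P')$ be the norm on $L^2(\mu)$ of the kernel
\[
1_P(x)\,e(r\Gamma(x)\cdot J_t\Gamma(y))\,1_{P'}(y).
\]
Let $\mu_P^-$ be the reflection of $\mu_P$, and put $\varrho_P=\mu_P*\mu_P^-*\phi$. Here $\phi$ is a smooth probability density at scale $c\delta$, supported in $B(0,c\delta)$, with $\widehat\phi\ge0$. Then $\|\varrho_P\|_2^2\lesssim\lambda^n\cE_\delta(E')$. For $|r|\lesssim\lambda$ we have
\begin{equation}\label{S4}
b_t(r;P,P')^4\le4\iint e(rU\cdot J_tV)\,\varrho_P(U)\varrho_{P'}(V)\,dU\,dV .
\end{equation}
Indeed, without $\phi$ the integral is the fourth power of the Schatten $4$-norm. The Fourier transforms of the two difference measures are nonnegative, and $\widehat\phi\ge\frac12$ at the frequencies involved if $c$ is small. So each copy of $\phi$ costs at most a factor $2$. By Plancherel's theorem, an $N$-lift satisfies
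\begin{equation}\label{gain}
b_t(r;E',E')^4\lesssim N\lambda^{-a}\qquad(|r|\sim\lambda).
\end{equation}

\subsection{Approximate groups:}
Let $K\ge\lambda^c$. We write $x\lessapprox y$ if $x\le K^Cy$, and $A\prec B$ if $A$ is covered by $K^C$ translates of $B$. Since $\lambda$ is large, $\lesssim$ implies $\lessapprox$. We freely use Pl\"unnecke's inequality and two lemmas of Ruzsa \cite{TV}: $|A-A'||B|\le|A-B||B-A'|$, and $A$ is covered by $|A+B|/|B|$ translates of $B-B$.

A \emph{$K$-group} is a compact symmetric set $A\subset\R^n$, with $B(0,c\delta)\subset A\subset B(0,O(1))$, such that $A+A$ is covered by $K$ translates of $A$ and
\[
\cN_\delta(A)\le K\delta^{-n/2},\qquad \cN_\rho(A)\ge K^{-1}\rho^{-n/2}\quad(\delta\le\rho\le1).
\]
Thus $\delta^{n/2}\lessapprox|A|\lessapprox\delta^{n/2}$. Let $G$ be $A$ or a neighbourhood $A^{(r)}$. Then $G+G$ contains $\gtrsim\cN_\rho(A)$ disjoint translates of $G\cap B(x,\rho)$, so
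\begin{equation}\label{ball}
|G\cap B(x,\rho)|\lessapprox\rho^{n/2}|G|\qquad(\rho\gtrsim\delta).
\end{equation}

Call $r\in\R$ \emph{$K$-resonant for $(A,B)$} if the kernel $1_A(U)e(rU\cdot V)1_B(V)$ has norm at least $\delta^{n/2}/K$ on $L^2(\R^n)$. This is unchanged by $r\mapsto-r$ and by exchanging $A$ and $B$. Suppose that $\supp\varrho_P\subset A$ and $\supp\varrho_{P'}\subset A'$, and that $|r|\lesssim\lambda$ is not $K$-resonant for $(A,J_tA')$. Then \eqref{S4} gives
\begin{equation}\label{minor}
b_t(r;P,P')^4\lesssim\lambda^{n/2}\cE_\delta(E')/K .
\end{equation}

The next two lemmas are proved in Sections 4 and 5. Put $\sigma_A=1_A/|A|$.

\begin{lem}\label{dual}
Let $A,B$ be $K$-groups, and let $1\le\eta\lesssim\lambda$ be $K$-resonant for $(A,B)$.
\begin{itemize}
\item[(a)] $\cN_{1/\eta}(A)\lessapprox\eta^{n/2}$.
\item[(b)] For each absolute constant $C'$,
\[
\{\zeta:|\zeta|\le K^{1/n}\eta,\ |\widehat{\sigma_A}(\zeta)|\ge K^{-C'}\}\prec\eta B^{(1/\eta)}.
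\]
\item[(c)] If $B'$ is a $K$-group and $|\eta'|\lesssim\eta$ is $K$-resonant for $(A,B')$, then $\eta'B'\prec\eta B^{(1/\eta)}$.
\end{itemize}
\end{lem}

\begin{lem}\label{key}
Let $\mu$ be as in Proposition \ref{decomp}, and let $P,P'\subset E'$ have $\mu$-measure at least $1/K$. Let $A\supset\Gamma(P)-\Gamma(P)$ and $A'\supset\Gamma(P')-\Gamma(P')$ be $K$-groups, and let $|t|\le5$. Then the set of $|r|\lesssim\lambda$ that are $K$-resonant for $(A,J_tA')$ has measure at most $K^{C/d}$.
\end{lem}

\subsection{From an $N$-lift to an $N^{1/2}$-lift:}
Let $(E',\alpha,T)$ be an $N$-lift with $N\ge\lambda^{a/(4q+5)}$.

\emph{Pieces.} We claim that, with $K_0=N^{Cq}$, there is a partition $E'=P_0\cup P_1\cup\dots\cup P_m$ such that
\begin{equation}\label{P0}
b_t(r;P_0,E')\le N^{-q-1}\qquad(r\in T),
\end{equation}
and such that for $i\ge1$ we have $\mu(P_i)\ge1/K_0$ and $\supp\varrho_{P_i}$ lies in a $K_0$-group $A_i$. It is enough to find one such piece inside any set $F\subset E'$ for which \eqref{P0} fails, and then to remove pieces one at a time. In this argument $\lessapprox$ refers to powers of $N^q$.

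We have $\|\varrho_{E'}\|_{4/3}^4\le\|\varrho_{E'}\|_2^2\lessapprox\lambda^{n/2}$. So \eqref{S4}, H\"older's inequality and Plancherel's theorem give
\[
\|\varrho_F*\varrho_F\|_2^2\gtrapprox\lambda^{n/2}\gtrapprox\|\varrho_F\|_2^2 .
\]
Let $K_1$ be a large absolute power of $N^q$. The part of $\varrho_F$ below $\lambda^{n/2}/K_1$ has squared $L^2$ norm at most $\lambda^{n/2}/K_1$. The part above $K_1\lambda^{n/2}$ has $L^1$ norm $O(N/K_1)$. By Young's inequality the lower bound persists for the middle part.

Let $\Sigma$ be the set of points of $\delta\mathbb Z^n$ within $\delta$, in the sup norm, of the set carrying the middle part. For $z\in\Sigma$ the cube $\{z\}^{(2\delta)}$ has $\mu_F*\mu_F^-$-measure $\gtrapprox\delta^{n/2}$. Hence $\#\Sigma\lessapprox\lambda^{n/2}$, while $\Sigma$ contains $\gtrapprox\lambda^{3n/2}$ additive quadruples. The Balog--Szemer\'edi--Gowers theorem \cite{TV} gives $\Sigma'\subset\Sigma$ with
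\[
\#\Sigma'\gtrapprox\lambda^{n/2}\gtrapprox\#(\Sigma'+\Sigma').
\]
By Fubini's theorem some translate of $(\Sigma')^{(2\delta)}$ has $\mu_F$-measure $\gtrapprox1$. Let $P\subset F$ be its preimage, and put $A=(\Sigma'-\Sigma')^{(5\delta)}$. Then $\supp\varrho_P\subset A$, $A+A\prec A$ and $\cN_\delta(A)\lessapprox\lambda^{n/2}$. By Cauchy--Schwarz, $\cN_\rho(A)\gtrsim\mu(P)^4/\cE_\rho(P)\gtrapprox\rho^{-n/2}$. This proves the claim.

\emph{Clusters.} We may assume that $K_0\ge N^{q+2}$. Put $K=K_0^{20}$. For $i,j\ge1$ let $T_{ij}=T_{ji}$ be the set of $r\in T$ that are $K$-resonant for $(A_i,J_tA_j)$. By Lemma \ref{key} and \eqref{minor},
\begin{equation}\label{Tij}
|T_{ij}|\le N_1:=K^{C/d},\qquad b_t(r;P_i,P_j)\le K_0^{-4}\quad(r\in T\setminus T_{ij}).
\end{equation}
Call $P_i$ and $P_j$ neighbours if $T_{ij}\ne\emptyset$, and put $\theta=N_1^{-2q-2}$. As long as some piece has unassigned neighbours of total measure at least $\theta$, assign these neighbours to a new cluster. This produces at most $1/\theta$ clusters. Let $E''$ be their union. When the process stops,
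\begin{equation}\label{sparse}
\sum\big\{\mu(P_i)\mu(P_j):T_{ij}\neq\emptyset,\ P_i\cup P_j\not\subset E''\big\}\le2\theta .
\end{equation}

Let $Q$ be a cluster, formed from neighbours of $P_i$. For each $P_j\subset Q$ choose $r_j\in T_{ij}$, put $\beta_j=|r_j|/\lambda\sim1$, and define $\alpha'=\beta_j\alpha$ on $P_j$. Fix one piece $P_l\subset Q$. By Lemma \ref{dual}(c), $\beta_jA_j\prec\beta_lA_l$ for all $P_j\subset Q$. From now on in this subsection, $\Gamma$, $\varrho_Q$, $\cE_\rho$ and $b_0$ refer to the new weight $\alpha'$. There are at most $K_0$ pieces, so $\supp\varrho_Q$ and all the sets $\beta_jA_j$ lie in a symmetric union $A_Q$ of $K^C$ bounded translates of $\beta_lA_l$. This union is a $K^C$-group.

\emph{The new frequencies.} Let $T'$ be the union of the sets $(\beta_i\beta_j)^{-1}T_{ij}$ over all $P_i,P_j\subset E''$. If $P_i\subset Q$ and $P_j\subset Q'$, then every element of this set is $K^C$-resonant for $(A_Q,J_tA_{Q'})$. By Lemma \ref{key},
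\[
|T'|\le\theta^{-2}K^{C/d}.
\]

\emph{The new energy.} Let $U_j=\Gamma(x_j)$, and suppose that $|U_1+U_2-U_3-U_4|\le\rho$. Then $x_4$ lies in a ball of radius $O(\rho)$ determined by $x_1,x_2,x_3$. Since $U_j\cdot J_0U_j=0$ for each $j$, we also have
\[
U_1\cdot J_0U_2-U_1\cdot J_0U_3-U_2\cdot J_0U_3=O(\rho).
\]
Majorize this condition by a Fej\'er kernel and fix $x_3$. For a cluster $Q$ and $\delta\le\rho\le1$ we obtain
\[
\cE_\rho(Q)\lesssim\rho^{s+1}\int_{-\lambda}^\lambda b_0(r;Q,Q)\,dr .
\]
The old energy bound, applied to each piece, gives $\lambda^{n/2}\cE_\delta(E'')\lesssim K_0^4N\le K$. Let $K'\ge K^C$. By Lemma \ref{key} with $t=0$ and by \eqref{minor}, we have $b_0(r;Q,Q)\lesssim(K/K')^{1/4}$ outside a set of measure $(K')^{C/d}$. Also $b_0\le1$ everywhere. Summing over dyadic $K'$ shows that the integral is $O(K^{C/d})$. Therefore
\[
\cE_\rho(E'')\lesssim\theta^{-4}K^{C/d}\rho^{s+1}.
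\]
Now $\theta^{-4}K^{C/d}\le N^{Cq^2/d}$ and $d\ge C_0k^4\ge C_0q^2$. So $(E'',\alpha',T')$ is an $N^{1/2}$-lift if $C_0$ is large.

\subsection{The decomposition:}
Start from the $\lambda^2$-lift and iterate until $N<\lambda^{a/(4q+5)}$. This takes $O(1)$ steps, so all implicit constants stay bounded. Call the lifts $(E_l,\alpha_l,T_l)$. Put $\Omega_l(x,y)=\alpha_l(x)\alpha_l(y)T_l$ if $x,y\in E_l$, and $\Omega_l(x,y)=\emptyset$ otherwise. Split the integral defining $\mathcal K_{\lambda,t}(x,y)$ according to the \emph{last} $l$ for which $\xi\in\Omega_l(x,y)$. In the notation $(E',\alpha,T)$ for the $l$-th lift, the $l$-th part is supported on $E'\times E'$ and equals
\begin{equation}\label{part}
\int_T\alpha(x)\alpha(y)\,\chi\Big(\frac{r\alpha(x)\alpha(y)}\lambda\Big)\,\omega(r,x,y)\,e(r\Gamma(x)\cdot J_t\Gamma(y))\,dr .
\end{equation}
Here $\omega\in\{0,1\}$ indicates that $r\alpha(x)\alpha(y)$ lies in no later $\Omega_{l'}(x,y)$. By Mellin inversion, multiplication by the factors preceding $\omega$ increases operator norms by at most a factor $O(1)$.

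For the last lift $\omega=1$. By \eqref{gain}, the norm of \eqref{part} is then $\lesssim N(N\lambda^{-a})^{1/4}\le N^{-q}$, so \eqref{adm} holds.

For an earlier lift we split \eqref{part} into three kernels.
\begin{itemize}
\item Suppose that $x$ or $y$ lies in $P_0$. Then $\omega=1$, and \eqref{P0} gives \eqref{adm}.
\item Suppose that $(x,y)\in P_i\times P_j$ with $i,j\ge1$ and $r\notin T_{ij}$. The common refinement of this partition and all later ones has $\lesssim K_0K_0^{1/2}K_0^{1/4}\cdots\le K_0^2$ cells. The ratios $\alpha_{l'}/\alpha$ are constant on each cell, so $\omega(r,\cdot,\cdot)$ is constant on each product of two cells. By \eqref{Tij} the norm is $\lesssim NK_0^2K_0^{-4}\le N^{-q}$, and \eqref{adm} holds.
\item Suppose that $(x,y)\in P_i\times P_j$ and $r\in T_{ij}$. If $P_i\cup P_j\subset E''$, then $\omega=0$ by the definition of $T'$. By \eqref{Tij} and \eqref{sparse}, this kernel is therefore $O(N_1)$ and has Hilbert--Schmidt norm $O(N_1\theta^{1/2})=O(N_1^{-q})$. This is \eqref{adm} with $N_1$ in place of $N$. \qed
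\end{itemize}

\section{Proof of Lemma \ref{dual}}

Bounding the operator norm by the Schatten $4$-norm gives
\[
\iint|\widehat{\sigma_A}(\eta(V-V'))|^2\,\sigma_B(V)\sigma_B(V')\,dV\,dV'\gtrapprox1 .
\]
Hence some translate $B-V'$, with $V'\in B$, has a subset $B_1$ such that
\begin{equation}\label{B1}
|B_1|\gtrapprox|B|,\qquad|\widehat{\sigma_A}|\gtrapprox1\ \text{ on }\eta B_1 .
\end{equation}
Let $\gamma$ be the uniform probability measure on $\eta B_1$, multiplied by a unimodular function chosen so that $\int\widehat\gamma\,\sigma_A\gtrapprox1$. Since $|\widehat\gamma|\le1$, we have $|\widehat\gamma|\gtrapprox1$ on a set $A_1\subset A$ with $|A_1|\gtrapprox|A|$. By \eqref{ball}, $\sum_Q|\gamma|(Q)^2\lessapprox\eta^{-n/2}$, where $Q$ runs over a grid of unit cubes.

We use the double large sieve in the following form. If $\sigma$ is a positive measure on $B(0,O(1))$, and $\gamma'$ is a complex measure on $B(0,O(K^{1/n}\eta))$, then
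\begin{equation}\label{sieve}
\int|\widehat{\gamma'}|^2\,d\sigma\lesssim K\eta^n\sup_x\sigma(B(x,1/\eta))\sum_Q|\gamma'|(Q)^2 .
\end{equation}

Take $\gamma'=\gamma$, and let $\sigma$ be counting measure on a maximal $1/\eta$-separated subset of $A_1$. This gives $\cN_{1/\eta}(A_1)\lessapprox\eta^{n/2}$. Ruzsa's inequality $|A^{(1/\eta)}||A_1|\le|A-A_1||A_1^{(1/\eta)}|$ now proves (a).

For (b), let $S$ be a maximal subset of the set in question for which the sets $\zeta+\eta(B+B)^{(1/\eta)}$, $\zeta\in S$, are disjoint. Choose unimodular $c_\zeta$ so that $F(U)=\sum_{\zeta\in S}c_\zeta e(-\zeta\cdot U)$ satisfies $\int F\sigma_A\gtrapprox\#S$. For each $U_0$, the function $F(U)\widehat\gamma(U-U_0)$ is the Fourier transform of a measure $\gamma'$ with $\sum_Q|\gamma'|(Q)^2\lessapprox\eta^{-n/2}\#S$. By \eqref{sieve} and \eqref{ball},
\[
\int|F(U)|^2|\widehat\gamma(U-U_0)|^2\sigma_A(U)\,dU\lessapprox\#S .
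\]
Average over $U_0\in A+A$. For each $U\in A$ the points $U-U_0$ cover $A_1$, so $\int|F|^2\sigma_A\lessapprox\#S$. Therefore $\#S\lessapprox1$, and (b) follows from the maximality of $S$.

For (c), apply \eqref{B1} to $B'$ and $\eta'$ to obtain a set $B_1'$. By (b), $\eta'B_1'\prec\eta B^{(1/\eta)}$. By Ruzsa's covering lemma, $B'\prec B_1'-B_1'$. \qed

\section{Proof of Lemma \ref{key}}

Define $M_{X|W}$ in the same way as $M_X$, with additional conditioning on $W$. The following facts are immediate:
\[
0\le M_{X|W}\le M_X\le I,\qquad M_{\theta X}(i)=M_X(i+\log|\theta|),
\]
and $M_{X+Y}\ge M_{X+Y|Y}=M_X$ when $X$ and $Y$ are independent. The formula of Guo, Shamai and Verd\'u \cite{GSV} states that
\[
H_{X|W}(i):=I(X;X+e^{-i}Z\mid W)=\int_{-\infty}^i\tr M_{X|W}.
\]
Up to $O(1)$, this is the conditional Shannon entropy, given $W$, of the grid cube of side $e^{-i}$ containing $X$. By the chain rule,
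\begin{equation}\label{chain}
\int_{-\infty}^i\tr(M_X-M_{X|W})=I(W;X+e^{-i}Z)\le I(W;X).
\end{equation}
We will often use the following fact about symmetric matrices:
\begin{equation}\label{onesided}
M\le M'+R,\ R\ge0\quad\Longrightarrow\quad\|M-M'\|_1\le2\tr R+\tr(M'-M).
\end{equation}
The next lemma is proved in Section 6.

\begin{lem}\label{profile}
Let $X$ be uniform on a compact set $A$ of positive measure.
\begin{itemize}
\item[(i)] Let $Y$ be independent of $X$, with values in a compact set $B$, and put $\kappa=\log(|A+B|/|A|)$. Then
\[
\int_\R\tr(M_{X+Y}-M_X)\le\kappa,\qquad\int_\R\tr(M_Y-M_{Y|X+Y})\le\kappa,
\]
and $\int_{-\infty}^w\|M_X-M_Y\|_1\le2\kappa+H_X(w)-H_Y(w)$ for every $w$.
\item[(ii)] For $0\le h\le1$ we have $M_X(i+h)\le M_X(i)+7(M_X-M_X^2)(i)$.
\item[(iii)] If $\psi$ is a Schwartz function with $\|\psi\|_2=1$, and $X_0,Y_0$ have densities $|\psi|^2,|\widehat\psi|^2$, then $M_{X_0}(i)+M_{4\pi Y_0}(-i)\ge I$.
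\item[(iv)] $\int_\R\tr(M_X-M_X^2)\le6\log(|A+A|/|A|)$.
\end{itemize}
\end{lem}

Put $B=J_tA'$. After squaring $K$ we may assume that $B$ is a $K$-group. Let $D=\log K$, so that $D\gtrsim\log\lambda$. Choose a maximal $1$-separated set of resonant frequencies in $[1,O(\lambda)]$. It suffices to show that it has at most $e^{CD/n}$ elements, so we may assume that it is nonempty. Let $\eta$ be its largest element, and write the set as $\eta\Theta$ with $\Theta\subset(0,1]$. By Lemma \ref{dual}(c),
\begin{equation}\label{stab}
\tau A\prec A^{(1/\eta)},\qquad\tau B\prec B^{(1/\eta)}\qquad(\tau\in\Theta).
\end{equation}

Let $X$ and $Y$ be uniform on $A^{(1/\eta)}$ and $B^{(1/\eta)}$. Put $M=M_Y$ and $L=\log(4\pi\eta)$. By \eqref{ball} and Lemma \ref{dual}(a), both $H=H_X$ and $H=H_Y$ satisfy
\begin{equation}\label{ent}
H(0)=O(1),\qquad H(i)\ge\tfrac n2i-CD\ \ (0\le i\le L),\qquad H(L)\le\tfrac n2L+CD .
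\end{equation}

\subsection{The two profiles are complementary:}
We show that
\begin{equation}\label{compl}
\int_0^L\|M_X(i)+M(L-i)-I\|_1\,di\le CD .
\end{equation}
Let $f$ be the convolution of $\sigma_A$ with a smooth probability density at scale $1/\eta$, supported in $\{0\}^{(1/\eta)}$. Put $\psi=f*f/\|f*f\|_2$, and let $X_0,Y_0$ be as in Lemma \ref{profile}(iii). Then
\[
M_{X_0}(i)+M_{Y_0/\eta}(L-i)\ge I .
\]
By Lemma \ref{dual}(a) and \eqref{ball}, $\|f*f\|_2^2\gtrapprox\eta^{n/2}\gtrapprox\|f\|_2^2$. So for a large absolute $C'$, the event $|\widehat f(Y_0)|\ge K^{-C'}$ has probability at least $1-1/K$. On this event $Y_0$ lies in the set of Lemma \ref{dual}(b), by the rapid decay of the Fourier transform of the mollifier.

Condition on whether this event occurs, which costs at most $\log2$ in \eqref{chain}. Use Lemma \ref{profile}(i) on the event, and bound the profile by $I$ on its complement. This gives $M_{Y_0/\eta}\le M+R$ with $R\ge0$ and $\int_0^L\tr R\le CD$. Since $X_0$ takes values in $A^{(1/\eta)}+A^{(1/\eta)}$, the same kind of bound holds for $M_{X_0}$ in terms of $M_X$. Now \eqref{compl} follows from \eqref{onesided} and \eqref{ent}.

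\subsection{Two resonances give a shift of the profile:}
Let $Y_1,Y_2,Y_3$ be independent copies of $Y$. For $\tau\in\Theta$ put $W_\tau=Y_1+\tau Y$ and
\[
u_\tau(i)=\tr(M-M_{Y|W_\tau})(i),\qquad v_\tau(i)=\tr(M_{W_\tau+Y_2+Y_3}-M)(L-i).
\]
These functions are nonnegative. By \eqref{stab} and Lemma \ref{profile}(i), their integrals are at most $CD$.

Sort the elements $\tau$ by the integer parts of $\int_0^xu_\tau$ and $\int_0^xv_\tau$ at the points $x=1,2,4,\ldots\le2L$. There are at most $(CD)^{C\log L}\le e^{D/n}$ classes, so we may replace $\Theta$ by a single class. Let $U(x)$ and $V(x)$ be these two integrals for one fixed element of the class. Then for all $\tau\in\Theta$ and $0\le p\le j\le L$,
\begin{equation}\label{UV}
\int_p^ju_\tau\le U(2j)-U(p/2)+O(1),\qquad\int_p^jv_\tau\le V(2j)-V(p/2)+O(1).
\end{equation}

Let $\cJ=\{L+\log|\tau-\tau'|:\tau\ne\tau'\in\Theta\}\subset[1,L]$, and put $\gamma=10^{-3}$. We claim that there is a nondecreasing function $\Phi:[0,\infty)\to[0,CD]$ such that
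\begin{equation}\label{shift}
\int_{\gamma j}^{(1-\gamma)j}\|M(i)-M(i+L-j)\|_1\,di\le\Phi(2j)-\Phi(\gamma j)+O(1)\qquad(j\in\cJ).
\end{equation}
The point is that the right side can be summed over geometric ranges of $j$.

Let $j$ correspond to $\theta=\tau-\tau'$, and put $h=L-j$, so that $|\theta|=e^{-h}$. Let $\mathcal G$ be the grid cube of side $e^{-h}$ containing $W_\tau$, and put $\widetilde M=M_{\theta Y+Y_2|\mathcal G}$. Conditioning further on $Y$, or on $Y_2$ and $W_\tau$, gives
\begin{equation}\label{dom}
\widetilde M\ge M,\qquad\widetilde M(i+h)\ge M_{Y|W_\tau}(i).
\end{equation}

Let $0\le p'\le j$. For the moment, write $\mathbf H$ for the entropy at scale $e^{-(L-p')}$, conditioned on $\mathcal G$ and on the cubes of side $e^{-h}$ containing $Y_2$ and $Y_3$. Under this conditioning $Y_3$ is still independent of $(Y,Y_1,Y_2)$. The vectors $S=W_\tau+Y_2+Y_3$ and $S'=W_{\tau'}+Y_3$ have difference $\theta Y+Y_2$. Hence
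\[
\mathbf H(S)+\mathbf H(S')\ge\mathbf H(\theta Y+Y_2,S')-O(1)\ge\mathbf H(\theta Y+Y_2)+\mathbf H(Y_3)-O(1).
\]
The conditioning determines both $S$ and $S'$ to within $O(e^{-h})$. So, with $m_0=\int_h^{L-p'}\tr M$ and up to errors $O(1)$,
\[
\mathbf H(S)\le m_0+\int_{p'}^jv_\tau,\qquad\mathbf H(S')\le m_0+\int_{p'}^jv_{\tau'},\qquad\mathbf H(Y_3)=m_0 .
\]
Since $Y_2$ and $\theta Y+Y_2$ differ by $O(e^{-h})$, we also have $\mathbf H(\theta Y+Y_2)=\int_h^{L-p'}\tr\widetilde M+O(1)$. We conclude that
\[
\int_h^{L-p'}\tr(\widetilde M-M)\le\int_{p'}^j(v_\tau+v_{\tau'})+O(1).
\]
Combine this with \eqref{dom}, \eqref{onesided} and \eqref{UV}. For $p,p'\in[0,\gamma j]$ we get
\begin{align}\label{trim}
\int_p^{j-p'}\|M(i)-M(i+h)\|_1\,di&\le\int_p^{j-p'}\big(\tfrac n2-\tr M(i)\big)di+\int_{p'}^{j-p}\big(\tr M(L-i)-\tfrac n2\big)di\\
&\quad+2\big(U(2j)-U(p/2)\big)+4\big(V(2j)-V(p'/2)\big)+O(1).\notag
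\end{align}

To choose $p$ and $p'$, define on $[0,L]$
\[
f_1(x)=\int_0^x\big(\tfrac n2-\tr M(i)\big)di+2U(x/2),\qquad f_2(x)=\int_0^x\big(\tr M(L-i)-\tfrac n2\big)di+4V(x/2).
\]
Both functions vanish at $0$, and by \eqref{ent} both are at most $CD$. Let $f_1^*,f_2^*$ be their running maxima, taken constant beyond $L$, and put
\[
\Phi(x)=f_1^*(x)+f_2^*(x)+2U(x)+4V(x)+\int_0^x\tr(M-M^2).
\]
By Lemma \ref{profile}(iv), $\Phi\le CD$. Let $p$ and $p'$ maximize $f_1$ and $f_2$ on $[0,\gamma j]$. Up to $O(1)$, the right side of \eqref{trim} equals
\[
f_1(j-p')-f_1^*(\gamma j)+f_2(j-p)-f_2^*(\gamma j)+2\Big(U(2j)-U\big(\tfrac{j-p'}2\big)\Big)+4\Big(V(2j)-V\big(\tfrac{j-p}2\big)\Big).
\]
This is at most $\Phi(2j)-\Phi(\gamma j)$, which proves \eqref{shift}.

\subsection{Use of the alignment:}
Let $C_2$ be an absolute constant, large in terms of $\ve_0$. We show that
\begin{equation}\label{same}
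\Big\|\frac1j\int_0^j(M_X-M)\Big\|_1\le\frac n5\qquad\text{if }j\in\cJ\text{ and }j\ge C_2D/n .
\end{equation}
With $\theta$ as above, \eqref{stab} gives $\theta A\prec A^{(1/\eta)}$, and $\theta A$ has diameter $O(|\theta|)$. By \eqref{ball} and Lemma \ref{dual}(a),
\[
\cN_{e^{-j}}(A)\sim\cN_{1/\eta}(\theta A)\lessapprox e^{nj/2}.
\]
The same holds for $B$. Choose $w\in\cW$ with $w\le j\le(1+\ve_0/10)w$. Since $\lambda$ is large, $w\in[w_*,2\log\lambda]$.

Let $\pi:\R^n\to\R^d$ be the projection onto the middle coordinates. There is a set $P_*\subset P$ with $\mu(P_*)\gtrsim e^{-w}/K$ on which $\alpha$ varies by at most $e^{-w}$. Fix $x_*\in P_*$ and put $\alpha_*=\alpha(x_*)$. For a large enough $R=O(1)$,
\[
P_*\subset F:=x_*+(\alpha_*^{-1}\pi A)^{(Re^{-w})},\qquad|F+F|\lessapprox e^{-dw+nj/2}.
\]
If $C_2$ and $C_0$ are large, it follows that $F$ is a heavy $w$-structure. By \eqref{frost}, $|F|\gtrsim e^{-dw/2-\ve_0dw}$.

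Let $X^+$ be uniform on $[-R,R]\times\alpha_*(F-x_*)\times[-R,R]$. This set contains the range of $X$, and $H_{X^+}(w)\le dw/2+2\ve_0dw$. Lemma \ref{profile}(i) and \eqref{ent} give $\int_0^w\|M_X-M_{X^+}\|_1\le10\ve_0dw$. The matrix $M_{X^+}$ is block diagonal, and its middle block is the profile of $F$, shifted by $O(1)$. Hence $\frac1j\int_0^jM_X$ is within $20\ve_0d$ of $0\oplus\operatorname{type}(F)\oplus0$.

Since $\pi B=2\pi A'$, the same argument applies to $Y$, with a heavy $w$-structure $F'$ built from $P'$. The types of $F$ and $F'$ differ by at most $d/10$. So \eqref{same} holds if $\ve_0\le10^{-3}$.

\subsection{Counting the scales:}
Fix $j_0\in\cJ$ with $j_0\ge C_2D/n$, and put
\[
G=\{\lfloor j-j_0\rfloor:j\in\cJ\cap[j_0,(1+\gamma)j_0]\}\cup\{1\},\qquad\Delta=\Phi(4j_0)-\Phi(\gamma j_0)+O(1).
\]
We will prove that
\begin{equation}\label{count}
\#G\le C\Delta/n .
\end{equation}

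Call a shift $g$ \emph{cheap} if $\int_{3\gamma j_0}^{(1-3\gamma)j_0}\|M(i+g)-M(i)\|_1\,di\le C\Delta$. By Lemma \ref{profile}(ii) and \eqref{onesided}, every $g\in[0,1]$ is cheap, even on a slightly larger interval. Applying \eqref{shift} to $j_0$ and to $j\in\cJ\cap[j_0,(1+\gamma)j_0]$ shows that $j-j_0$ is cheap. So every $g\in G$ is cheap.

Let $I_0=[10\gamma j_0,(1-10\gamma)j_0]$ and $0\le h\le|I_0|$. Join two distinct integers of $[0,h+3\gamma j_0]$ if their distance lies in $G$. This graph is connected, and its degrees are at least $\#G-1$. Along a shortest path, the closed neighbourhoods of every third vertex are disjoint. Hence $0$ is joined to $\lfloor h\rfloor$ by at most $Cj_0/\#G$ edges. It follows that
\[
\int_{I_0\cap(I_0-h)}\|M(i+h)-M(i)\|_1\,di\le Cj_0\Delta/\#G .
\]
Let a bar denote the average over $I_0$. Averaging over $h$ shows that $\|M-\overline M\|_1$ has average at most $C\Delta/\#G$ on $I_0$. Since $\tr(M-\overline M)^2\le\|M-\overline M\|_1$, Lemma \ref{profile}(iv) gives
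\begin{equation}\label{up}
\tr\big(\overline M-\overline M^{\,2}\big)\le CD/j_0+C\Delta/\#G .
\end{equation}

On the other hand, $I_0$ is symmetric about $j_0/2$. So \eqref{shift} for $j_0$ and \eqref{compl} give $\|\overline M+\overline{M_X}-I\|_1\le CD/j_0$. By \eqref{same}, $\|\overline M-\overline{M_X}\|_1\le n/5+40\gamma n\le n/4$. For large $C_2$ we obtain $\|2\overline M-I\|_1\le n/2$, and therefore
\[
\tr\big(\overline M-\overline M^{\,2}\big)=\tfrac14\big(n-\tr(2\overline M-I)^2\big)\ge n/8 .
\]
Together with \eqref{up} this proves \eqref{count}.

Cover $\cJ\cap[C_2D/n,L]$ greedily by disjoint intervals $[j_0,(1+\gamma)j_0]$ with $j_0\in\cJ$. The intervals $[\gamma j_0,4j_0]$ have bounded overlap, so the corresponding numbers $\Delta$ add up to at most $CD+O(\log L)\le CD$. By \eqref{count}, $\cJ$ is covered by $CD/n$ unit intervals. Thus $\lfloor\log|\tau-\tau'|\rfloor$ takes at most $CD/n$ values on pairs of distinct elements of $\Theta$.

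A finite set of reals on which this quantity takes $m$ values has at most $3^m$ elements. Indeed, cutting its convex hull into three equal parts removes the largest value from each part. Hence $\#\Theta\le e^{CD/n}$. \qed

\section{Proof of Lemma \ref{profile}}

For (i), let $\mathrm h$ denote differential entropy. Then $I(Y;X+Y)=\mathrm h(X+Y)-\mathrm h(X)\le\kappa$, so the first two bounds are cases of \eqref{chain}. The third follows from $M_Y\le M_{X+Y}$ and \eqref{onesided}.

In the remaining parts we rescale so that $i=0$, and we write $M=M_X(0)$.

For (ii), put $u=e^{2h}-1\le7$. Observing $X+e^{-h}Z$ is equivalent to observing $X+Z_1$ and $X+u^{-1/2}Z_2$, with independent noises. Estimate $X-\E[X\mid X+Z_1]$ linearly from the second observation, after subtracting $\E[X\mid X+Z_1]$ from it. This gives
\[
M_X(h)\le(1+u)M(I+uM)^{-1}\le M+u(M-M^2).
\]

For (iii), let $g>0$ be such that $g^2$ is the standard Gaussian density, and let $p$ be the density of $X_0+Z$. Put $\psi_z(x)=\psi(x)g(z-x)/\sqrt{p(z)}$. Then $|\psi_z|^2$ is the conditional density of $X_0$ given $X_0+Z=z$. Let $x_z$ be its mean and $C_z$ its covariance. For every vector $v$,
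\[
4\int\big(\partial_v|\widehat{\psi_z}|\big)^2\le4\int\big|\partial_v\big(e(x_z\cdot\zeta)\widehat{\psi_z}(\zeta)\big)\big|^2d\zeta=16\pi^2\,v\cdot C_zv .
\]
So the Fisher information matrix of $|\widehat{\psi_z}|^2$ is at most $16\pi^2C_z$; this is Stam's inequality. The mixture $\int|\widehat{\psi_z}|^2p(z)\,dz=|\widehat\psi|^2*|\widehat g|^2$ is the density of $Y_0+Z/4\pi$. Fisher information is convex, so the Fisher information matrix of $4\pi Y_0+Z$ is at most $\int C_z\,p(z)\,dz=M_{X_0}(0)$. That matrix equals $I-M_{4\pi Y_0}(0)$, because the score is $-\E[Z\mid4\pi Y_0+Z]$.

For (iv), let $X'$ be an independent copy of $X$, and put
\[
a_1(i)=\tr(M_X-M_{X|X+X'})(i),\qquad a_2(i)=\tr M_{X+X'}(i-\tfrac12\log2)-\tr M_X(i).
\]
By (i), the integral of each of these over any half-line $(-\infty,w]$ is at most $\log(|A+A|/|A|)$. So it suffices to show, at $i=0$, that
\begin{equation}\label{proj}
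\tr(M-M^2)\le4a_1+2a_2 .
\end{equation}

Let $S=\E[Z\mid X+Z]$ and $f(Z)=\E[S\mid Z]$. Also put
\[
S'=\E[Z\mid X'-Z],\qquad S''=\E[Z\mid X+Z,X'-Z].
\]
The pairs $(X+Z,X'-Z)$ and $(X+Z,X+X')$ determine each other. By Pythagoras' theorem, $\E|S''-S|^2=\E|S''-S'|^2=a_1$. Given $Z$, the vectors $S$ and $S'$ are independent. Therefore
\begin{equation}\label{fibre}
\E|S-f(Z)|^2\le\E|S-S'|^2\le4a_1 .
\end{equation}

Next take independent Gaussians $Z_1,Z_2$. Put $S_1=\E[Z_1\mid X+Z_1]$, $S_2=\E[Z_2\mid X'+Z_2]$ and
\[
S_3=\E[Z_1+Z_2\mid X+X'+Z_1+Z_2].
\]
By Pythagoras' theorem again, $\E|S_1+S_2-S_3|^2=2a_2$. Take conditional expectations given $(Z_1,Z_2)$. We find that $f(Z_1)+f(Z_2)$ is at squared $L^2$ distance at most $2a_2$ from a function of $Z_1+Z_2$.

Let $f=\sum_{m\ge1}f_m$ be the Hermite expansion. The function $f_m(Z_1)+f_m(Z_2)$ has squared norm $2\|f_m\|^2$. Its projection onto functions of $Z_1+Z_2$ has squared norm $2^{2-m}\|f_m\|^2$. Hence
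\begin{equation}\label{sum}
\sum_{m\ge2}\|f_m\|^2\le2a_2 .
\end{equation}
Finally, $\E[SZ^T]=\E[SS^T]=I-M$. So $f_1(Z)=(I-M)Z$, and $\E|S-f_1(Z)|^2=\tr(M-M^2)$. Adding \eqref{fibre} and \eqref{sum} gives \eqref{proj}. \qed

\section{Proof of Lemma \ref{colour}}

Fix a finite $d/100$-net, in trace norm, of the matrices between $0$ and $I$. Given a large $w$, choose $w$-structures $F_1,F_2,\dots$ for as long as the new one can be chosen to add $\mu$-measure at least $e^{-\ve_0dw}$ to the union. There are at most $e^{\ve_0dw}$ of them. Colour $F_i\setminus\bigcup_{j<i}F_j$ by a net point nearest to the type of $F_i$, and colour all remaining points white.

We claim that the restriction $\mu'$ of $\mu$ to any monochromatic set is aligned at $w$. If the colour is white, then $\mu'$ has no heavy structure. Otherwise let $F$ be heavy for $\mu'$. Then $\mu(F\cap F_i)\ge e^{-2\ve_0dw}$ for some $F_i$ of the given colour. By \eqref{frost}, the set $S=(F\cap F_i)^{(e^{-w})}$ satisfies
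\[
\min(|F|,|F_i|)\gtrsim|S|\gtrsim e^{-dw/2-2\ve_0dw}.
\]
By Ruzsa's inequality,
\[
|F-F_i|\le\frac{|F+S||F_i+S|}{|S|}\lesssim e^{-dw/2+4\ve_0dw}.
\]
Let $X$ and $X_i$ be independent and uniform on $F$ and $F_i$. By Lemma \ref{profile}(i), both types are within $7\ve_0d$ of $\frac1w\int_0^wM_{X-X_i}$ when $w\ge w_*$. So the type of $F$ is within $14\ve_0d+d/100\le d/20$ of the colour, and the claim follows.

The set $\cW\cap[w_*,L]$ has $O(\log L)$ elements. The colourings at these scales therefore have $L^{O(1)}$ common colour classes, and we let $E'$ be one of largest measure. \qed

\section{Proof of Proposition \ref{lower} and of the corollaries}

\subsection{Proof of Proposition \ref{lower}:}
M\'ath\'e \cite{Mat} proved the following. Given countably many nonzero rational polynomials of degree at most $2$, there is a compact set $A\subset\R$ of dimension $1/2$ such that none of them vanishes at a tuple of distinct points of $A$. Apply this to the polynomials
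\[
h\cdot G^{-1}h-1,\qquad h=(a_1-a_0,\dots,a_k-a_0),
\]
where $G$ is rational and positive definite, together with all polynomials obtained from them by identifying variables. All of these equal $-1$ at the origin.

Let $E=[0,1]^{k-1}\times A\subset\R^k\subset\R^d$. Suppose that a simplex in $E$ has edge matrix $V=(x_1-x_0,\dots,x_k-x_0)$ with $V^TV=G$. Then $VG^{-1}V^T=I$, so the last row $h$ of $V$ satisfies $h\cdot G^{-1}h=1$. This is impossible by the choice of $A$. Hence $\Delta_k(E)$ misses a dense set of nondegenerate classes, while the degenerate classes are nowhere dense. \qed

\subsection{Proof of Corollary \ref{prod}:}
Let $\mu=\mu_1\times\dots\times\mu_d$, where $\mu_l$ is a Frostman measure on $A_l$ with exponent greater than $1/2$. By Theorem \ref{aligned}, and since $\ve_0$ is small, it suffices to show that for large $w$ every heavy $w$-structure $F$ has type within $C\sqrt{\ve_0}\,d$ of $I/2$.

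Let $Y=(Y_1,\dots,Y_d)$ have law $\mu|_F/\mu(F)$. Then $|H_Y(w)-dw/2|\le2\ve_0dw$. By Lemma \ref{profile}(i), the type of $F$ is within $C\ve_0d$ of $\frac1w\int_0^wM_Y$. Let $Y^*$ have independent coordinates with the same marginals as $Y$. Writing $\mathrm{KL}$ for relative entropy, we have
\[
\mathrm{KL}(Y\|Y^*)+\sum_l\mathrm{KL}(Y_l\|\mu_l)=\mathrm{KL}(Y\|\mu)\le\ve_0dw .
\]
By data processing, $H_{Y^*}(w)-H_Y(w)\le\ve_0dw$.

Put $S=\E[Z\mid Y+e^{-i}Z]$ and $S^*_l=\E[Z_l\mid Y_l+e^{-i}Z_l]$. Then
\[
\E[(S-S^*)Z^T]=M_{Y^*}-M_Y,\qquad\E|S-S^*|^2=\tr(M_{Y^*}-M_Y).
\]
By Bessel's inequality, $\|M_{Y^*}-M_Y\|_1^2\le d\tr(M_{Y^*}-M_Y)$. So the averages of $M_Y$ and $M_{Y^*}$ over $[0,w]$ differ by at most $\sqrt{\ve_0}\,d$.

The average of $M_{Y^*}$ is diagonal. Its $l$-th entry is at least $\frac12-(\mathrm{KL}(Y_l\|\mu_l)+O(1))/w$, and its trace is at most $d/2+3\ve_0d$. It is therefore within $C\ve_0d$ of $I/2$. \qed

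\subsection{Proof of Corollary \ref{finite}:}
Put $s=(d+\ve)/2$. Among closed balls $B$ of radius $r\in[1,R]$, choose one that maximizes $m=\#(P\cap B)/r^s$. Then $R^{\ve/2}\le m\lesssim r^d$. Replace each point of $P\cap B$ by a ball of radius $m^{-1/s}$, and rescale by $1/2r$. After a translation, normalized Lebesgue measure on the resulting set satisfies \eqref{frost} with $c_\mu=O(1)$. Apply Theorem \ref{main} with $\delta=m^{-1/s}/r$ and scale back. We find that $\Delta_k(P)$ is $O(m^{-1/s})$-dense in a ball of radius $r(\log R)^{-O(1)}$. \qed

\end{document}
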